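# Resonant Collisions in Four Dimensional Reversible Maps: A Proof of the Scenarios

Claude

*Autonomous unpublished manuscript*

**Abstract:** We consider generic analytic two-parameter families of 4D reversible maps in which the multipliers of a symmetric fixed point collide at a primitive $k$-th root of unity. Lahiri, Bhowal and Roy conjectured that there is one bifurcation scenario for each of $k=2,3,4$ and a common one for all $k>4$. We prove this, under explicit nondegeneracy conditions, on a full neighbourhood of the collision in the parameter plane. The main point is that the secondary bifurcation of the period-$k$ orbit is always *normal*, whatever the nonlinear terms. We also prove that it produces attached and detached families of invariant curves and 2-tori. For $k>4$ it takes place at the edge of a window of complex instability whose width we compute, and it is governed by one equation independent of $k$. For $k=4$ an example shows that the original list of nondegeneracy conditions is incomplete.

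## I. INTRODUCTION.

Two pairs of imaginary eigenvalues of a Hamiltonian or reversible flow may collide and leave the imaginary axis. What follows is decided by the sign of one cubic coefficient [2,3]. For the *normal* sign, the two families of periodic orbits attached to the equilibrium join and detach from it. For the *inverted* sign they shrink and disappear.

For maps, and a collision at a non-resonant angle, invariant curves take the place of periodic orbits [4]. KAM theory has been developed for the corresponding bifurcations of flows, both reversible [5,6] and Hamiltonian [7]. In these works the cubic coefficient is part of the data.

A collision at $e^{\pm2\pi ip/k}$ produces orbits of period $k$. These may undergo a collision of their own, the *secondary bifurcation*. Lahiri, Bhowal and Roy [1] studied five particular families, with $k=2,\dots,6$, and conjectured a description for all $k\ge2$. They found the secondary bifurcation to be normal, by formal perturbation theory for $k=2,4$ (see also [9]) and by numerical iteration for $k=5,6$.

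The closest rigorous work is that of Bridges and Furter [8] for symplectic maps, and of Ciocci and Vanderbauwhede [10] and Ciocci [11] for reversible maps. These authors obtain the branches of periodic points and also address their linear stability. We claim no priority for the branches, or for linear results that overlap with theirs. To our knowledge the nonlinear part of the conjecture has remained open.

We prove the whole conjecture, for arbitrary nondegenerate analytic families and every $p$ prime to $k$. The main new fact is that the sign at the secondary bifurcation is forced: the inverted case never occurs. This holds for all admissible values of the modulus present at $k=4$, and for all $k\ge5$, where the problem is singular because the four Floquet exponents are small even on the natural time scale.

Section II sets up the normal form. Sections III to VI treat the orders 2, 3, 4 and $k\ge5$. Section VII constructs the invariant curves and tori, and section VIII collects the results in a theorem.

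## II. TWO-PARAMETER FAMILIES AND THEIR NORMAL FORM.

Let $F_\mu$, $\mu\in\mathbb R^2$, be a real analytic family of local diffeomorphisms of $(\mathbb R^4,0)$. Let $R_\mu$ be an analytic family of involutions fixing $0$, with $RFR=F^{-1}$. We assume:

(i) For $k\ge3$, $DF_0(0)$ has eigenvalues $e^{\pm i\theta}$, $\theta=2\pi p/k$, $\gcd(p,k)=1$, each with a Jordan block of order 2. For $k=2$ it has the eigenvalue $-1$ with a block of order 4.

(ii) The two free coefficients of the reciprocal characteristic polynomial of $DF_\mu(0)$ have independent differentials at $\mu=0$.

The following lemma is standard [10,12]. Its second case is needed at the secondary bifurcation.

**Lemma 1.** *Let an analytic reversible family have at $\mu=0$ only the multipliers $e^{\pm i\theta}$, with semisimple part $S$. Fix $N$. Suppose either that $\theta=2\pi p/k$, and put $\Gamma=\mathbb Z_k$, or that $e^{in\theta}\ne1$ for $0<n\le3N$, and put $\Gamma=S^1$. Then in suitable analytic coordinates $R$ is linear and*
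$$F_\mu=S\circ\exp X_\mu+O(|x|^{N+1}),\tag{1}$$
*where the vector field $X_\mu$ is reversible and commutes with the linear rotation group $\Gamma$ containing $S$.*

*Proof.* Averaging makes $R$ linear and independent of $\mu$. Composition with $F_\mu$ is an automorphism of the algebra of $N$-jets of functions. Its eigenvalues cluster near the numbers $e^{in\theta}$, and the corresponding spectral subspaces satisfy $\mathcal A_n\mathcal A_{n'}\subset\mathcal A_{n+n'}$.

Multiplication by $e^{in\alpha}$ on $\mathcal A_n$, for $\alpha\in\Gamma$, therefore defines a group of $N$-jets $\Sigma_\alpha(\mu)$. These commute with $F_\mu$, and $R\Sigma_\alpha R=\Sigma_{-\alpha}$. Let $S_\alpha$ be the linear part of $\Sigma_\alpha(0)$. The average of $S_\alpha^{-1}\circ\Sigma_\alpha(\mu)$ over $\Gamma$ commutes with $R$ and conjugates $\Sigma_\alpha$ to $S_\alpha$. In the new coordinates the jet of $S^{-1}F_\mu$ is close to a unipotent one, and $X_\mu$ is its logarithm. ∎

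For $k\ge3$, and for $\Gamma=S^1$, choose complex coordinates with $DX_0(0)(A,B)=(B,0)$ and $R(A,B)=(\bar A,-\bar B)$. Replacing $B$ by the $A$-component of $X$ gives
$$\ddot A=f(A,\dot A)=mA+2iq\dot A-b|A|^2A-c\bar A^{k-1}+\cdots.\tag{2}$$
Here $f$ is $\Gamma$-equivariant and $f(\bar A,-\bar B)=\overline{f(A,B)}$. Hence $m,q,b,c$ are real, and the $c$ term is absent when $\Gamma=S^1$.

For $k=2$, $X$ is odd and is reversed by both $R$ and $-R$. One of these fixes a linear function $u$ that is cyclic for $DX_0(0)$. In the coordinates $u,Xu,X^2u,X^3u$,
$$u^{(4)}+2q\ddot u+mu=bu^3+\cdots.\tag{3}$$
The omitted terms are odd, of degree at least 3, and invariant under time reversal.

By (ii) we may take $\mu=(q,m)$. As in [1] we write $m=\epsilon+q^2$. From now on $b,c$ denote the values at $\mu=0$. Our last assumption is:

(iii) $b\ne0$ if $k=2$; $\;c\ne0$ if $k=3$; $\;c(b^2-c^2)(b^2-9c^2)\ne0$ if $k=4$; $\;bc\ne0$ if $k\ge5$.

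*Periodic points.* We have
$$\exp(kX)(x)-x=k\Big(\int_0^1D\exp(tkX)(x)\,dt\Big)X(x),$$
and the integral is invertible for small $x,\mu$. So $F^k(x)=x$ is equivalent to
$$X(x)=O(|x|^{N+1}),\tag{4}$$
with an analytic right hand side.

We shall parametrise each solution $x_*$ analytically by $q$ and an amplitude $r$. It will lie within $O(r^{N+3-k})$ of an explicit point $x^0$. Write the 3-jet of $F^k$ at $x_*$ as $\exp(kY)$, using the logarithm near unipotent jets. By (1) and (4), $Y$ differs from the 3-jet of $X$ at $x^0$ by $O(r^{N-k})$.

The rescalings in sections III to VI multiply this error by powers of $1/r$ whose exponents depend only on $k$. We fix $N$ so large that it remains negligible.

The orbits will be symmetric, so $x_*$ is fixed by an involution $F^nR$ reversing $F^k$. The Floquet multipliers are then $e^{k\lambda}$, where the eigenvalues $\lambda$ of the linear part of $Y$ satisfy
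$$\lambda^4+T\lambda^2+D=0.$$
Here $T,D$ are analytic in $(r,q)$. The four dispositions, named as in [1], are:

| | Condition | Multipliers |
|---|---|---|
| R1 | $D>0,\ T>2\sqrt D$ | distinct, on the unit circle (linearly stable) |
| R2 | $D>0,\ -2\sqrt D<T<2\sqrt D$ | a complex quartet off the circle |
| R3 | $D<0$ | one pair on the circle, one real pair |
| R4 | $D>0,\ T<-2\sqrt D$ | two real pairs |

*The sign of a secondary bifurcation.* When $T=2\sqrt D>0$, $Y$ has double eigenvalues $\pm i\omega$. Suppose they are non-semisimple. As $k\omega$ is small and nonzero, the second case of Lemma 1 applies to $F^k$ at $x_*$. Let $\ell$ be the coefficient $b$ in the resulting equation (2). The bifurcation is called *normal* if $\ell>0$.

In those coordinates $Y$ is also in normal form. Its periodic solutions of amplitude $\rho$ and frequency $\omega+\nu$ satisfy, to leading order,
$$\nu^2=\Lambda\rho^2,\qquad \operatorname{sign}\Lambda=\operatorname{sign}\ell.\tag{5}$$
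This is the Poincaré–Lindstedt solvability condition at order $\rho^3$, so the sign of $\Lambda$ may be computed in any coordinates and time scale.

Explicitly, let $Y=Lx+Y_2(x,x)+Y_3(x,x,x)$, $L\zeta=i\omega\zeta$ and $(L-i\omega)\zeta_1=\zeta$. Put $x_0=-2L^{-1}Y_2(\zeta,\bar\zeta)$ and $x_2=(2i\omega-L)^{-1}Y_2(\zeta,\zeta)$. Then
$$2Y_2(\zeta,x_0)+2Y_2(\bar\zeta,x_2)+3Y_3(\zeta,\zeta,\bar\zeta)\equiv-\Lambda\zeta_1\pmod{\operatorname{range}(L-i\omega)}.$$
Thus $\Lambda$ is continuous on the set of jets with a non-semisimple double pair. This gives the test we shall use.

**Test.** *Suppose that along a curve of secondary collisions, after rescaling, $Y$ converges to a jet with a non-semisimple double pair $\pm i\omega\neq0$ and $\Lambda>0$. Then the collisions near $\mu=0$ are non-semisimple and normal.*

## III. SECOND ORDER RESONANT COLLISIONS.

Three components of (4) give $\dot u,\ddot u,u^{(3)}=O(|u|^{N+1})$. For $u=\pm r$ the fourth gives
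$$m=r^2\big(b+O(r+|q|)\big).$$
This is strictly monotone in $r>0$. There are thus exactly two nonzero solutions when $bm>0$, and none otherwise. They form one period-2 orbit, which is symmetric because it is unique.

Linearising (3) at $u=r$ gives
$$T=2q+O(r^2),\qquad D=-2br^2\big(1+O(r+|q|)\big).$$

*Type I: $b>0$.* The orbit is R3 throughout.

*Type II: $b<0$.* Now $T\mp2\sqrt D=2q\mp2\sqrt{2|b|}\,r\,(1+O(r+|q|))$. As $r$ grows from 0 there is exactly one transition. It is R1→R2 if $q>0$, and R4→R2 if $q<0$. It is transversal, and occurs at
$$\epsilon=\epsilon_\pm(q)=-\tfrac32q^2+O(|q|^3),\qquad \pm q>0.\tag{6}$$
(The R4 region is labelled R3 in sec. III of [1].)

*The secondary bifurcation.* On $\epsilon_+$ put $u=r(1+v)$ and multiply time by $|m|^{1/4}$. As $q\to0$, eqn. (3) converges to
$$v^{(4)}+2\sqrt2\,v''+2v+3v^2+v^3=0.$$
Its symbol is $(w^2-\sqrt2)^2$, so $\omega^2=\sqrt2$ and the collision is non-semisimple.

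Substitute $v=\rho\cos\vartheta+\rho^2(v_0+v_2\cos2\vartheta)$, where $\vartheta$ has frequency $\omega+\nu$. We obtain $v_0=-3/4$, $v_2=-1/12$ and
$$4\sqrt2\,\nu^2=-\big(6v_0+3v_2+\tfrac34\big)\rho^2=4\rho^2.$$
By the Test, the secondary bifurcation is normal.

## IV. THIRD ORDER RESONANT COLLISIONS.

The first steps are the same for all $k\ge3$, and we carry them out once. Put $c_j=(-1)^jc$ and
$$(h,b_j)=(1,c_j)\ \ (k=3),\qquad(2,b+c_j)\ \ (k=4),\qquad(2,b)\ \ (k\ge5).$$

The function $f(A,0)$ is a sum of monomials $A^n\bar A^{n'}$ with real coefficients and $k\mid n-n'-1$. Among those with $n-n'\ne1$, the only one of lowest degree is $\bar A^{k-1}$. Hence
$$\begin{aligned}
\operatorname{Re}\,e^{-i\varphi}f(re^{i\varphi},0)&=r\big\{m-br^2-cr^{k-2}\cos k\varphi+O(r^h(r+|\mu|))\big\},\\
\operatorname{Im}\,e^{-i\varphi}f(re^{i\varphi},0)&=r^{k-1}\big\{c\sin k\varphi+O(r+|\mu|)\big\}.
\end{aligned}\tag{7}$$
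The second expression vanishes identically at $\varphi=j\pi/k$.

In (4), first solve for $B=O(r^{N+1})$. Then divide the remaining two equations by $r$ and $r^{k-1}$. By the implicit function theorem, all small nonzero solutions are given by
$$\varphi=\frac{j\pi}k+O(r^{N+2-k}),\qquad m=r^h\big(b_j+O(r+|q|)\big),\qquad j\in\mathbb Z_{2k}.\tag{8}$$
By monotonicity in $r$, each $j$ gives one point if $b_jm>0$, and none otherwise.

The map $F$ sends the point $j$ to the point $j+2p$, and $R$ sends it to the point $-j$. The even and the odd $j$ therefore give two symmetric orbits, O1 and O2, of minimal period $k$.

Put $A=e^{ij\pi/k}(r+u+iv)$. By reversibility, the linearisation of (2) has the form
$$\ddot u=-au-q_1\dot v,\qquad\ddot v=-dv+q_2\dot u,\qquad q_{1,2}=2q+O(r^h).$$
Differentiating (7) gives
$$a=hb_jr^h\big(1+O(r+|q|)\big),\qquad d=-kc_jr^{k-2}\big(1+O(r+|q|)\big).$$
Up to negligible terms, $T=a+d+q_1q_2$ and $D=ad$. Thus
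$$D=-hk\,b_jc_j\,r^{h+k-2}\big(1+O(r+|q|)\big).\tag{9}$$
The error terms here are analytic in $(r,q)$, so they may be differentiated.

For $k=3$ the two values of $b_j$ have opposite signs. There is exactly one period-3 orbit for each $m\ne0$. Since $D=-3c^2r^2(1+o(1))<0$, it is always R3.

## V. RESONANT COLLISIONS OF ORDER FOUR.

By (9), $D>0$ exactly when $c_j(b+c_j)<0$.

*Type III: $|b|<|c|$.* The orbits O1 and O2 exist on opposite sides of $m=0$, and both are R3.

If $|b|>|c|$, both orbits exist for $bm>0$. The one with $bc_j>0$ is R3. For the other, define $s>0$ by
$$s^2=-\frac{2c_j}{b_j}=\frac{2|c|}{|b|-|c|}.$$
By (iii), $s\ne1$. For this orbit,
$$T\mp2\sqrt D=4q^2+2r^2\big\{b_j(1+s^2)\mp2|b_j|s+O(r+|q|)\big\}.\tag{10}$$

*Type I: $b>|c|$.* For the upper sign the bracket tends to $b_j(1-s)^2>0$. The orbit is R1 throughout.

*Type II: $b<-|c|$.* The brackets tend to $-|b_j|(1\pm s)^2$, so both functions (10) decrease strictly in $r$. For each $q\ne0$ the orbit passes transversally through R1→R2→R4, at
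$$\epsilon_\pm(q)=-q^2\Big(1+\frac2{(1\pm s)^2}\Big)+O(|q|^3).\tag{11}$$

*The secondary bifurcation.* On $\epsilon_+$ put $A=e^{ij\pi/4}r(1+u+iv)$ and multiply time by $\sqrt{2|m|}$. If $q<0$, change the sign of $v$. With $g=1+2s^2$, the limit of (2) is
$$\begin{aligned}
u''+(1+s)v'-u&=\tfrac12(3u^2+gv^2+u^3+guv^2),\\
v''-(1+s)u'-s^2v&=\tfrac12(2guv+v^3+gu^2v).
\end{aligned}$$
On the amplitudes of a pair $(\cos wt,\sin wt)$ the left hand sides act as $-M(w)$, where
$$M(w)=\begin{pmatrix}w^2+1&-(1+s)w\\-(1+s)w&w^2+s^2\end{pmatrix},\qquad\det M(w)=(w^2-s)^2.$$
So $\omega=\sqrt s$. The kernel of $M(\omega)$ is spanned by $(\omega,1)$, and the collision is non-semisimple.

Substitute
$$u=\rho\omega\cos\vartheta+\rho^2(u_0+u_2\cos2\vartheta),\qquad v=\rho\sin\vartheta+\rho^2v_2\sin2\vartheta,$$
allowing a correction of order $\rho\nu$ in the first harmonic. At second order,
$$u_0=-\frac{3s+g}4,\qquad u_2=-\frac{4+s+g}{12},\qquad v_2=-\frac{1+s+g}{6\omega}.$$
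The small eigenvalue of $M(\omega+\nu)$ is $4s\nu^2/(1+s)^2$ to leading order. Projecting the first harmonic on $(\omega,1)$ gives $4s\nu^2/(1+s)+C\rho^2=0$, where
$$\begin{aligned}
C&=(3s+g)u_0+\tfrac12(3s-g)u_2+g\omega v_2+\tfrac18(3s^2+3+2gs)\\
&=\tfrac18\big[3-3g^2-12gs-16s^2-4s\big]\\
&=-\tfrac12s(1+s)(3s^2+3s+4).
\end{aligned}$$
Therefore
$$\nu^2=\tfrac18(1+s)^2(3s^2+3s+4)\,\rho^2.\tag{12}$$
The coefficient is positive for every $s>0$. The secondary bifurcation is always normal.

*The condition $|b|\ne3|c|$.* Consider the reversible family
$$x_{n+2}+x_{n-2}+4q(x_{n+1}+x_{n-1})+(2+4m)x_n=\beta(x_n^3+\gamma x_{n+1}x_nx_{n-1})+\sigma x_n^2(x_{n+1}+x_{n-1}).$$
For $\sigma=0$ this is eqn. (22) of [1]. For every $\sigma$, the orbits with $x_{n+2}=-x_n$ are

- $(\xi,0,-\xi,0)$, with $\beta\xi^2=4m$;
- $(\xi,\xi,-\xi,-\xi)$, with $\beta(1-\gamma)\xi^2=4m$.

Comparison with (8) gives $b+c=\beta$ and $b-c=\beta(1-\gamma)/2$, up to a common positive factor. So the conditions $\beta\ne0$, $\gamma^2\ne1$ of [1] say only that $c(b^2-c^2)\ne0$.

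Take $\beta=1$, $\gamma=-3$ and $\sigma>0$. This is type I with $b=-3c$. The variational equation of the first orbit has coefficients of period two. Its quasi-multipliers $\lambda$ satisfy exactly
$$(z^2-8m)^2=16q(q-\sigma m)z^2,\qquad z=\lambda+\lambda^{-1}.$$
For small $m>0$ the orbit is R1 when $q<0$ or $q>\sigma m$. It is R2 when $0<q<\sigma m$. A type I orbit can thus lose its stability, and the additional condition in (iii) cannot be dropped.

## VI. HIGHER ORDER RESONANT COLLISIONS.

Let $k\ge5$. By (8), both orbits exist exactly when $bm>0$. By (9), the one with $bc_j>0$ is R3. For the other,
$$D=2k|bc|r^k\big(1+O(r+|q|)\big),\qquad T\mp2\sqrt D=4q^2+r^2\big(2b+O(r^{1/2}+|q|)\big).\tag{13}$$
The last error term keeps its order under $r\partial_r$.

*Type I: $b>0$.* The orbit is R1 throughout.

*Type II: $b<0$.* Both functions $T\mp2\sqrt D$ decrease strictly in $r$. For each $q\ne0$ the orbit passes transversally through R1→R2→R4, at
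$$\epsilon_\pm(q)=-3q^2+O(|q|^{5/2}).\tag{14}$$
Between these two values $T$ changes by $4\sqrt D(1+o(1))$, while $\partial T/\partial\epsilon\to2$ and $r^2\sim2q^2/|b|$. Hence
$$\epsilon_+-\epsilon_-\sim2\sqrt{2k|bc|}\,\big(2/|b|\big)^{k/4}|q|^{k/2}.\tag{15}$$
The parabola $\epsilon=-3q^2$ is the Eckhaus boundary, familiar from the Ginzburg–Landau equation [13].

*The secondary bifurcation.* The scaling of section V now gives four zero eigenvalues in the limit, so a second scaling is needed.

Rotate $A$ so that the orbit point has angle $0$. This replaces $c$ by $c_j=|c|$. Conjugating $A$ if necessary, assume $q>0$. Put $A=q\alpha$, multiply time by $q$, and set $\hat m=m/q^2$ and $\kappa=q^{(k-4)/4}$. Then (2) becomes
$$\alpha''=2i\alpha'+\hat m\alpha-b|\alpha|^2\alpha+qf_0-\kappa^4\big(|c|\bar\alpha^{k-1}+qf_1\big).\tag{16}$$
Here $f_0,f_1$ are uniformly analytic, and $f_0$ is reversible and commutes with all rotations. On $\epsilon_+$ we have $\hat m\to-2$ and $r/q\to\varrho_0=\sqrt{2/|b|}$.

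Write $\alpha=\varrho e^{i\varphi}$, $\chi=\varphi'$ and $w=\varrho'^2$. Without its $\kappa^4$ term, eqn. (16) is reversible and independent of $\varphi$. It therefore reads
$$\varrho''=U(\varrho,w,\chi),\qquad\chi'=\varrho'\,V(\varrho,w,\chi),$$
with
$$U=\varrho(\chi^2-2\chi+\hat m-b\varrho^2)+O(q),\qquad V=2(1-\chi)/\varrho+O(q).$$

Follow the solution of $dw/d\varrho=2U$, $d\chi/d\varrho=V$ from a given point to $\varrho=\varrho_0$, and let $J$ be the value of $\varrho_0^2(\chi-1)$ there. Then $J$ is an analytic first integral of the truncated system, and $J=\varrho^2(\chi-1)+O(q)$.

Using $J$ in place of $\chi$, the full equation (16) becomes
$$\begin{aligned}
\varphi'&=1+J/\varrho^2+qE_0(\varrho,w,J),\\
\varrho''&=J^2/\varrho^3+(\hat m-1)\varrho-b\varrho^3+qE_1(\varrho,w,J)+\kappa^4E_2,\\
J'&=\kappa^4\big(|c|\varrho^k\sin k\varphi+qE_3\big).
\end{aligned}$$
All the $E_i$ are uniformly analytic. Only $E_2$ and $E_3$ depend on $\varphi$.

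The orbit point has $(\varrho_*,J_*)\to(\varrho_0,-\varrho_0^2)$. Multiply time by $\kappa$, and put
$$\varphi=\kappa\psi,\qquad\varrho=\varrho_*+\kappa^2u,\qquad\varrho'=\kappa^3v,\qquad J=J_*+\kappa^4I.$$
Using $b\varrho_0^2=-2$, Taylor's formula gives
$$\psi'=\frac2{\varrho_0}u,\qquad u'=v,\qquad v'=-Pu-\frac2{\varrho_0}I+\frac{12}{\varrho_0}u^2,\qquad I'=k|c|\varrho_0^k\psi,\tag{17}$$
up to terms tending to zero in $C^3$.

The constant $P$ is $-\kappa^{-2}$ times the $\varrho$-derivative of the radial force. We find its limit from the collision condition. The trace of the square of the linear part of (17) shows that $P=T/(q\kappa)^2+o(1)$. Since $T=2\sqrt D$, eqn. (13) gives $P\to2\omega^2$, where $\omega^4=4k|c|\varrho_0^{k-2}$.

Eliminating $\psi,v,I$, the limit system is
$$u^{(4)}+2\omega^2u''+\omega^4u=\frac{12}{\varrho_0}(u^2)''.\tag{18}$$
After rescaling $u$ and time, this contains neither $k$ nor any coefficient of the map. It is the travelling wave form of Ostrovsky's equation [14], whose wave packets are known to be of focusing type [15].

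The sign we need is quickly checked. The double pair $\pm i\omega$ is non-semisimple. Substituting $u=\rho\cos\vartheta+\rho^2u_2\cos2\vartheta$ gives $u_2=-8/(3\varrho_0\omega^2)$ and
$$\nu^2=\frac{8}{\varrho_0^2\omega^2}\,\rho^2.$$
By the Test, the secondary bifurcation is normal for every $k\ge5$.

## VII. INVARIANT CURVES AND TORI.

The picture to be established is that of [1,4]. We use the classical reversible KAM iteration [16,17], and include the proof because we need a smallness condition that is polynomial in the amplitude.

Consider two settings, each with a parameter $\nu$, a constant $\theta$ and a function $\Omega(\nu)$.

(a) $x\in\mathbb T$ and $w=(y,z_+,z_-)$, with $y$ real and $z_-=\bar z_+$ at real points. Put
$$G(x,w)=(-x,y,z_-,z_+),\qquad L(x,w)=(x+\theta+\nu,\,y,\,e^{i\Omega}z_+,\,e^{-i\Omega}z_-).$$

(b) $x\in\mathbb T^2$ and $w\in\mathbb R^2$. Put
$$G(x,w)=(-x,w),\qquad L(x,w)=(x_1+\theta+\nu,\,x_2+\Omega,\,w).$$

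In both, $L^{1/2}$ is defined by halving the two frequencies.

**Lemma 2.** *Let $\sigma>0$ be small and let $I$ be a closed interval of length at most 1. Let $\Omega$ be real analytic with $|\Omega'|\le4$ on the complex $\sigma$-neighbourhood of $I$, and $|\Omega''|\ge1$ on $I$. Let $\Phi=L^{1/2}(\mathrm{id}+P)L^{1/2}$ be $G$-reversible. Suppose $P$ is real analytic, with $|P|\le\sigma^{300}$, for $|\operatorname{Im}x|<1$, $|w|<1$ and $\nu$ in that neighbourhood.*

*Then, for $\nu\in I$ outside a set of measure $O(\sigma^3)$, $\Phi$ has an analytic invariant curve in case (a), or 2-torus in case (b), within $\sigma$ of $w=0$. The motion on it is a Diophantine rotation, whose first angle increases strictly with $\nu$.*

*Proof.* Put $t_0=\sigma^3$ and $t_{j+1}=t_j^{5/4}$. At stage $j$ we have a closed set $\Pi_j\subset I$ and a reversible map of the stated form, with frequencies $\omega_j,\Omega_j$. Writing $t=t_j$, its perturbation satisfies $|P|\le t^{100}$ for
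$$|\operatorname{Im}x|<s_j,\qquad|w|<1,\qquad\operatorname{dist}(\nu,\Pi_j)<t^{17}.$$
Here $s_0=1$ and $s_{j+1}=s_j-10t_j$.

The frequency corrections at this stage will be $O(t^{100})$. By Cauchy's estimate and a cut-off, they extend from $\Pi_j$ to $I$ with $C^2$ norm $O(t^{66})$. So at every stage, on $I$,
$$\omega_j'=1+o(1),\qquad\omega_j''=o(1),\qquad|\Omega_j'|\le4+o(1),\qquad|\Omega_j''|\ge1-o(1).$$

*Removing resonances.* Let $\Pi_{j+1}$ be the part of $\Pi_j$ on which
$$\operatorname{dist}(n\omega_j+l\Omega_j,\,2\pi\mathbb Z)\ge t^{14}\quad\text{for all }(n,l)\ne0,\ \ |n|,|l|\le t^{-2}.\tag{19}$$
If $|n|\ge5|l|$, the first derivative of $n\omega_j+l\Omega_j$ is at least $1/6$ in modulus. Otherwise the second derivative is at least $1/2$ in modulus. Each multiple of $2\pi$ therefore removes measure $O(t^7)$.

There are $O(t^{-2})$ relevant multiples for each of $O(t^{-4})$ pairs, so the total removed is $O(t)$. On the complex $t^{17}$-neighbourhood of $\Pi_{j+1}$, (19) holds with $t^{14}/2$.

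*The linearised equation.* Regard $P$ as a vector field. Reversibility gives $P+G_*P=O(t^{199})$ on a slightly smaller domain. Split $(P-G_*P)/2$ into three parts.

- $Q$ contains the Fourier modes with indices at most $t^{-2}$, taken to order 0 in $w$ in the $x$-component and to order 1 in the $w$-component.
- The remaining Fourier modes of those orders are $O(t^{199})$ on the smaller domain.
- $P^h$ contains the higher orders in $w$. Its $x$-component is $O(t^{100}|w|)$ and its $w$-component is $O(t^{100}|w|^2)$.

Conjugation by $\mathrm{id}+\mathcal U$ adds $(L^{1/2}_*-L^{-1/2}_*)\mathcal U$ to $P$, to first order. This operator anticommutes with $G_*$. It multiplies each monomial field occurring in $Q$ by $\pm2i\sin\frac12(n\omega_j+l\Omega_j)$, with $(n,l)$ in the range of (19).

We can thus cancel all monomials with $(n,l)\ne0$ by a real field $\mathcal U=O(t^{82})$ with $G_*\mathcal U=\mathcal U$. Reversibility is preserved exactly.

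The monomials with $(n,l)=0$ form a real field that is odd under $G_*$. In case (a) it is a real combination of $\partial_x$ and $i(z_+\partial_{z_+}-z_-\partial_{z_-})$. In case (b) it is a real combination of $\partial_{x_1}$ and $\partial_{x_2}$. It is absorbed into the two frequencies.

*The new perturbation.* By Cauchy's estimates it equals $P^h+O(t^{160})$ on $|\operatorname{Im}x|<s_{j+1}$, $|w|<1/2$. The substitution $w\mapsto t^{30}w$ makes it $O(t^{130})$, which is less than $t_{j+1}^{100}$. This completes the step.

*Convergence.* Let $\Psi_j$ be the composition of the first $j$ substitutions. Its derivative is bounded by $\prod(1+O(t_i^{81}))\le2$. Hence $K_j=\Psi_j(\cdot,0)$ satisfies $K_{j+1}-K_j=O(t_j^{82})$, and it solves the invariance equation up to $O(t_j^{100})$.

For $\nu\in\bigcap\Pi_j$, the limit is the required embedding. The limit frequencies satisfy (19) with $t_j^{14}/2$ for every $j$, so they are Diophantine. The first has derivative $1+o(1)$ in $\nu$. The excluded measure is $O(\sum t_j)=O(\sigma^3)$. ∎

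We now apply the lemma. Fix a small $q\ne0$, positive if $k=2$, and vary $\epsilon$ through $\epsilon_+(q)$. The collision angle $k\omega$ of $F^k$ is nonzero and tends to 0 with $q$. Lemma 1 therefore applies to $F^k$ at $x_*$ with $\Gamma=S^1$ and $N=1300$.

Absorbing a rotation into the angle $\theta$, we obtain $F^k=e^{i\theta}\exp Z+O(|x|^{N+1})$, where $Z$ is
$$\ddot W=\eta W-\ell|W|^2W+\cdots,\qquad\ell>0.$$
Since $T^2-4D=-16\theta^2\eta/k^4$, the quantity $\eta$ is a regular parameter. It is negative on the R1 side and positive on the R2 side.

The field $Z$ has circular orbits $C_\nu$, given by $W=\rho e^{i\nu t}$, with
$$\rho^2=(\eta+\nu^2)\big(\ell^{-1}+O(|\eta|+|\nu|)\big).\tag{20}$$

**Proposition.** *Let $\eta\ne0$ be small, $|\nu_1|\le2\sqrt{|\eta|}$ and $\sigma=\eta+\nu_1^2>0$. For all $\nu\in[\nu_1-\sigma,\nu_1+\sigma]$ outside a set of measure $O(\sigma^3)$, the map $F^k$ has an analytic invariant curve and an analytic invariant 2-torus within $\sigma$ of $C_\nu$. Both carry Diophantine rotations.*

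*Proof.* Use polar coordinates $W=\varrho e^{i\varphi}$, with $\chi=\dot\varphi$. As in section VI, $Z$ takes the form $\ddot\varrho=U$, $\dot\chi=\dot\varrho V$. At $C_\nu$,
$$U_\varrho=-2\ell\rho^2(1+o(1)),\qquad U_\chi=2\rho\nu+O(\rho^3),\qquad V=-2\nu/\rho+O(\rho).$$
The linearisation in $(\varrho,\dot\varrho,\chi)$ has eigenvalues $0$ and $\pm i\Omega$, where
$$\Omega^2=-(U_\varrho+U_\chi V)=4\nu^2+(\eta+\nu^2)\big(2+O(|\eta|+|\nu|)\big).$$
This expression is analytic in $(\eta,\nu)$, because the nonlinear terms of $Z$ are odd.

On the complex disc $|\nu-\nu_1|\le2\sigma$ it follows that $|\rho|^2\asymp\sigma$ and $|\Omega|^2\asymp|\eta|$. Also
$$|\Omega'|\le3+o(1),\qquad\Omega''=12\eta\,\Omega^{-3}(1+o(1)).$$
So $\Omega$ satisfies the hypotheses of Lemma 2.

Let $E$ be the matrix whose columns are the eigenvectors $(U_\chi,0,-U_\varrho)$ and $(1,\pm i\Omega,V)$. Then $E=O(\sigma^{-1/2})$ and $|\det E|=2|\Omega|^3$, so $E^{-1}=O(\sigma^{-3})$. Put
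$$x=\varphi,\qquad(\varrho-\rho,\ \dot\varrho,\ \chi-\nu)=\sigma^{310}Ew.$$
The reversor becomes the involution $G$ of case (a).

On the polydisc of radius $\sigma$ about $(\rho,0,\nu)$ the reduced field is bounded, so its second derivatives there are $O(\sigma^{-2})$. Its nonlinear terms contribute $O(\sigma^{304})$ in the variables $w$, and $\dot\varphi-\nu$ is smaller still. The remainder of the normal form contributes $O(\sigma^{(N+1)/2-314})$.

Thus $F^k=L+O(\sigma^{301})$ on $|\operatorname{Im}x|<2$, $|w|<10$. Case (a) of Lemma 2 gives the curves. The further substitution $x=x_1$, $y=w_1$, $z_\pm=(1+w_2/2)e^{\pm ix_2}$ leads to case (b), which gives the tori. ∎

For $\eta<0$ we may let $\nu_1\to\pm\sqrt{-\eta}$, so that $\sigma\to0$. This yields two families of curves and tori accumulating at $x_*$. They are the *attached* families.

For $\eta>0$ the curves and tori form one family passing through $\nu=0$. By (20), the smallest value of $|W|$ on it is $(1+o(1))\sqrt{\eta/\ell}$. The point $x_*$ is now hyperbolic, so a neighbourhood of it contains no other invariant set. This is the *detached* family.

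The images of these sets under $F$ form the $k$ islands observed in [1].

## VIII. SUMMARY: A THEOREM.

Sections III to VII prove the following.

**Theorem.** *Let $F_\mu$ satisfy (i)–(iii), and put $m=\epsilon+q^2$. There are neighbourhoods of the fixed point and of $\mu=0$ in which the orbits of period $k$ are exactly those listed below. All of them are symmetric.*

| Order | Type | Orbits | Dispositions |
|---|---|---|---|
| $k=2$ | I: $b>0$ | one, for $m>0$ | R3 |
| $k=2$ | II: $b<0$ | one, for $m<0$ | R1→R2 if $q>0$; R4→R2 if $q<0$ |
| $k=3$ | III | one, for $m\ne0$ | R3 |
| $k=4$ | I: $b>\lvert c\rvert$ | two, for $m>0$ | R3, and R1 |
| $k=4$ | II: $b<-\lvert c\rvert$ | two, for $m<0$ | R3, and R1→R2→R4 |
| $k=4$ | III: $\lvert b\rvert<\lvert c\rvert$ | one, for $m\ne0$ | R3 |
| $k\ge5$ | I: $b>0$ | two, for $m>0$ | R3, and R1 |
| $k\ge5$ | II: $b<0$ | two, for $m<0$ | R3, and R1→R2→R4 |

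*The arrows refer to decreasing $\epsilon$ at fixed $q\ne0$. The transitions occur on the curves (6), (11) and (14). For $k\ge5$ the R2 window has the width (15).*

*Every transition R1→R2 is a transversal, non-semisimple and normal reversible Hopf bifurcation. For each fixed small $q$ at which it occurs, and all $\epsilon$ sufficiently close to $\epsilon_+(q)$, the orbit is surrounded by Cantor families of analytic invariant curves and 2-tori. These are attached to the orbit for $\epsilon>\epsilon_+(q)$, and detached from it for $\epsilon<\epsilon_+(q)$.*

This establishes the conjecture of [1], and eqn. (18) explains why all orders above four share one secondary bifurcation. The order $k$ can still be read off from the stability diagram, through the exponent in (15).

We have not treated $k=1$, which the conjecture excludes, or families violating (iii). Stability has meant linear stability throughout.
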